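\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ga}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\ap}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\st}{{}^*\!}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kdim}{Kdim}

\begin{document}

\title{Multiple mixing for polycyclic groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a polycyclic-by-finite group $\Ga$ act by automorphisms on a compact
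connected abelian group $K$. We prove that the action is mixing of all
orders if and only if no element of infinite order in $\Ga$ has a finite
non-zero orbit in the injective hull of the dual module of $K$. For
$\Ga=\Z^d$ this is the theorem of Schmidt and Ward. In general mixing
alone is not enough: for every $r$, a polycyclic group of Hirsch length
three has such an action that is mixing on $r$ sets but not mixing of all
orders.
\end{abstract}

\section{Introduction}

Throughout, $K$ is a compact metrizable abelian group with normalized Haar
measure $\omega_K$, and $\Ga$ is a countable group acting on $K$ by
continuous automorphisms. The dual group $\hat K$, written additively, is a
$\Z\Ga$-module under $(\ap\chi)(x)=\chi(\ap^{-1}x)$. It is torsion-free
exactly when $K$ is connected. An algebraic factor of $K$ is a quotient of
$K$ by a closed $\Ga$-invariant subgroup. For a subgroup $H$ of $\Ga$, the
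group $\Ga$ acts on $\T^{\Ga/H}$ by permuting coordinates, and the dual
module is $\Z[\Ga/H]$.

\begin{definition}
The action is \emph{mixing on $r$ sets} if
$$\omega_K\bigl(\ap_1(n)B_1\cap\cdots\cap\ap_r(n)B_r\bigr)\to
\omega_K(B_1)\cdots\omega_K(B_r)$$
for all Borel sets $B_i$ and all sequences $\ap_i(n)$ in $\Ga$ with
$\ap_i(n)^{-1}\ap_j(n)\to\infty$ for $i\ne j$. It is \emph{mixing} if this
holds for $r=2$, and \emph{mixing of all orders} if it holds for every $r$.
\end{definition}

The action is mixing if and only if every non-zero element of $\hat K$ has
finite stabilizer (Theorem 1.6 of \cite{S}). Rokhlin's problem asks whether
mixing implies mixing of all orders. A positive solution for a single
measure-preserving transformation has recently been announced \cite{O}.
For $\Z^2$ the answer is negative, by Ledrappier's example on a totally
disconnected group \cite{Le}. On connected groups there is the following
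classical result \cite{SW}.

\vskip 0.15in
\noindent{\bf Schmidt--Ward Theorem:} A mixing action of $\Z^d$ by
automorphisms of a compact connected abelian group is mixing of all orders.
\vskip 0.15in

Gorodnik and Spatzier \cite{GS} proved the analogue for commuting
automorphisms of nilmanifolds. Miles and Ward \cite{MW} treated actions of
$\Q^d$ and showed that the theorem fails for the multiplicative group of
$\Q$. For non-commuting automorphisms, Bergelson and Gorodnik \cite{BG}
found free groups of toral automorphisms that are mixing but not mixing of
all orders. They also showed that a solvable mixing group of automorphisms
of a connected finite-dimensional $K$ is virtually abelian. The new mixing
actions of solvable groups therefore live on infinite-dimensional groups.
There the literature known to us deals with mixing on two sets; see
\cite{LS} for the Heisenberg group.

Our aim is to settle the multiple mixing problem on connected $K$ for all
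polycyclic-by-finite $\Ga$. Our criterion has a parallel in the work of Raja \cite{R}, who
studied distality and ergodicity. He detects these properties through
finite orbits in the dual, and he passes from cyclic subgroups to the whole
group along a subnormal series, using that the normalizer of a subgroup
preserves the characters with finite orbit under it. He calls the outcome a
local to global correspondence. We show that mixing of all orders obeys
such a correspondence too, provided the finite orbits are sought in the
injective hull of $\hat K$.

The result, Theorem \ref{main}, can be stated without modules. Mixing says
that, for every $\ap\in\Ga$ of infinite order, $K$ has no non-trivial
equivariant homomorphism into $\T^{\Ga/\langle\ap\rangle}$. We prove that
mixing of all orders holds exactly when, for every such $\ap$, $K$ has no
non-trivial equivariant homomorphism into any \emph{algebraic factor} of
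$\T^{\Ga/\langle\ap\rangle}$. The two conditions do differ. If
$\Ga=\Z^2\rtimes\Z$ is defined by a hyperbolic matrix, then its action on
$\T^{\Z^2}$ modulo the constants is mixing but is not mixing on four sets.
Thus the Schmidt--Ward theorem does not extend to polycyclic groups as it
stands, and our criterion accounts for every failure.

In Section 2 we express multiple mixing in terms of an ultrapower. In
Section 3 we show that it passes to essential extensions of the dual
module. This uses Hall's generic flatness \cite{H} and a choice of periodic
characters modelled on Roseblade's \cite{Ro}. Section 4 contains the main
step, a descent theorem for induced modules. The division into induced and
non-induced modules follows Brookes \cite{Br}, and Lemma \ref{berg} adapts
an idea of Bergman \cite{Be}. In Section 5 we prove the criterion and give
the examples. Arithmetic enters essentially only through the
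Schmidt--Ward theorem.

\section{Mixing and independence}

A $G$-module is a left $\C G$-module unless another ring is named. For a
character $\psi\colon G\to\C^\times$, the twist $M^\psi$ is $M$ with $g$
acting as $\psi(g)g$. A submodule is \emph{essential} if it meets every
non-zero submodule non-trivially. Two modules are \emph{related} if they
have isomorphic non-zero submodules. The restriction of an injective module
to a subgroup is injective.

We use the following standard facts (see \cite{Se} and \cite{MR}). A
polycyclic-by-finite group $G$ is finitely presented. It has a torsion-free
polycyclic subgroup of finite index with nilpotent commutator subgroup. Any
finite-dimensional complex representation of $G$ is triangularizable on a
subgroup of finite index. The ring $\C G$ is Noetherian, and so is the skew
group ring of $G$ over any Noetherian ring on which $G$ acts. A non-zero
Noetherian module is \emph{critical} if all its proper quotients have
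smaller Krull dimension. Its non-zero submodules are then essential, and
critical of the same dimension. Every Noetherian module has an essential
submodule that is a finite direct sum of critical modules.

\begin{lemma}\label{supp}
\begin{enumerate}
\item[(i)] A non-zero submodule of a direct sum contains a non-zero
submodule that embeds in one of the summands.
\item[(ii)] Let $G_1$ be normal in $G$, and let the $G$-module $U$ be a
direct sum of translates of a $G_1$-submodule $U_1$. Then every non-zero
$G$-submodule of $U$ contains a non-zero $G_1$-submodule that embeds in
$U_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-zero element $x$ of the submodule with the fewest non-zero
coordinates. Each of these coordinates is injective on the submodule
generated by $x$. This proves (i). For (ii), apply (i) to $G_1$ and
translate.
\end{proof}

The next lemma is a known form of Maschke's theorem (cf.\ \cite{P}).

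\begin{lemma}\label{maschke}
If $M'$ is essential in the $G$-module $M$, then it is essential over every
subgroup $G_1$ of finite index.
\end{lemma}

\begin{proof}
We may assume that $G_1$ is normal. Let $Y$ be a $G_1$-submodule maximal
subject to $Y\cap M'=0$. Then $M'\oplus Y$ is essential over $G_1$, and so
is the $G$-submodule $M_1=\bigcap_g g(M'\oplus Y)$. Now $M'$ is a direct
summand of $M_1$ over $G_1$, hence over $G$ by averaging. So $M_1=M'$.
\end{proof}

Fix a non-principal ultrafilter on $\mathbb N$. We write $\st S$ for the
ultrapower of $S$, and regard $S$ as a subset of it. The words ``almost all
$n$'' refer to this ultrafilter.

\begin{definition}
A $\Z G$-module $M$ is \emph{independent} if the sum of the subgroups $gM$,
$g\in\st G/G$, of $\st M$ is direct. Equivalently, the natural map
$\Ind_G^{\st G}M\to\st M$ is injective.
\end{definition}

Characters span a dense subspace of $L^2(K)$. Hence the action on $K$ fails
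to be mixing on $r$ sets exactly when there are
$\chi_1,\dots,\chi_r\in\hat K$, not all zero, and sequences with
$\ap_i(n)^{-1}\ap_j(n)\to\infty$ for $i\ne j$, such that
$\sum_i\ap_i(n)\chi_i=0$ for all $n$. Such sequences define elements of
distinct cosets in $\st\Ga/\Ga$. Conversely, a relation in the ultrapower
yields such sequences on passing to a subsequence. Therefore \emph{the
action is mixing of all orders if and only if $\hat K$ is independent}.

\begin{lemma}\label{formal}
\begin{enumerate}
\item[(i)] Submodules and direct sums of independent modules are
independent. A module is independent if its finitely generated submodules
are.
\item[(ii)] A $G$-module is independent over $G$ if and only if it is
independent over a given subgroup of finite index.
\item[(iii)] If $H\le G$ and $Y$ is an independent $H$-module, then
$\Ind_H^GY$ is independent.
\item[(iv)] In an independent module, non-zero elements have finite
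stabilizers.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. If $G_1$ has finite index, then
$\st G_1/G_1=\st G/G$, which gives (ii). The sum of the subgroups
$g\,\st Y$, $g\in\st G/\st H$, of $\st(\Ind_H^GY)$ is direct. So the sum of
the $gY$, $g\in\st G/H$, is direct, which gives (iii). If $m$ has infinite
stabilizer, then $gm=m$ for some $g\in\st G\setminus G$, which gives (iv).
\end{proof}

Let $\Ga$ be polycyclic, and let $N$ be a nilpotent normal subgroup with
$\Ga/N$ abelian. We put $\Ga^\sharp=\Ga\cdot\st N$. This is a normal
subgroup of $\st\Ga$, since it contains the commutator subgroup.

\begin{lemma}\label{local}
Let $\Lam$ be a finitely generated group with
$\Ga\subset\Lam\subset\Ga^\sharp$. Then $\Lam$ is polycyclic, and $\Ga$ is
a complement in $\Lam$ to a nilpotent normal subgroup $W\subset\st N$. If
$h\in\st\Ga$ and $h\Ga h^{-1}\subset\Lam$, then $W$ can be chosen so that
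$h\Ga h^{-1}$ is also a complement.
\end{lemma}

\begin{proof}
We show, by induction on the class of $N$, that each finite subset of
$\st N$ lies in a finitely generated $\Ga$-invariant subgroup. Let $Z$ be
the centre of $N$. The claim holds for $\st Z$, because the image of
$\Z\Ga$ in ${\rm End}(Z)$ is a finitely generated abelian group. By
induction the finite set lies in a finitely generated $B\subset\st N$ such
that $B\,\st Z$ is $\Ga$-invariant. Conjugate the generators of $B$ by the
generators of $\Ga$ and their inverses. The results lie in $BC$ for some
finitely generated $\Ga$-invariant $C\subset\st Z$, and then $BC$ is
$\Ga$-invariant. This proves the claim, and so $\Lam$ is polycyclic.

Represent the generators of $\Lam$ by sequences. As $\Lam$ is finitely
presented, their $n$-th terms define a homomorphism
$\rho\colon\Lam\to\Ga$ for almost all $n$. By checking on generators we
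see that, for almost all $n$, it is the identity on $\Ga$, maps
$\Lam\cap\st N$ into $N$, and sends $h\ga h^{-1}$ to $h_n\ga h_n^{-1}$ for
all $\ga\in\Ga$. Take $W=\ker\rho$. Since $\Lam=\Ga(\Lam\cap\st N)$, we
have $W\subset\st N$.
\end{proof}

\section{Essential extensions}

If $\chi$ is a character of an abelian normal subgroup $A$ of $G$ and $Z$
is a $G$-module, we put $Z_\chi=Z/\sum_{a\in A}(a-\chi(a))Z$. This is a
module for the stabilizer of $\chi$.

\begin{lemma}\label{spec}
Let $\Lam$ be polycyclic, let $W$ be a nilpotent normal subgroup, and let
$W_0\subset W$ be an infinite normal subgroup of $\Lam$. Let
$X_j\to U_j$ be finitely many injective homomorphisms of finitely generated
$\Lam$-modules. Assume that $U_1$ is free over $\C W$, and let
$0\ne x\in U_1$. Then there are a subgroup $\Lam_1\supset W$ of finite
index, an infinite subgroup $A\subset W_0$ that is central in $W$ and
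normal in $\Lam_1$, and a $\Lam_1$-invariant character $\chi$ of $A$ of
finite order, such that all the maps $(X_j)_\chi\to(U_j)_\chi$ are
injective and $x$ has non-zero image in $(U_1)_\chi$.
\end{lemma}

\begin{proof}
The group $W_0$ meets the centre of $W$ in an infinite subgroup. Among the
non-trivial free abelian subgroups of this intersection whose normalizer
has finite index, choose $A$ of least rank. Triangularizing, we find a
subgroup $\Lam_0\supset W$ of finite index normalizing $A$, a number field
$L$, and a non-zero homomorphism $\varphi$ from $A$ to the integers of $L$,
such that $\varphi(gag^{-1})=\mu(g)\varphi(a)$ for $g\in\Lam_0$, with
$\mu(g)$ a unit. By the choice of $A$, $\varphi$ is injective.

We recall Hall's argument \cite{H}. A finitely generated $\Lam_0$-module is
the union of a continuous well-ordered chain of $A$-submodules whose
factors are $\Lam_0$-conjugates of finitely many cyclic modules
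$\C A/I$. To see this, go up a subnormal series from $A$ to $\Lam_0$ with
cyclic factors. Suppose $G=G_1\langle t\rangle$ is one step, and the
$G$-module is $\sum_nt^nZ$ with $Z$ finitely generated over $G_1$. Adjoin
the $t^nZ$ first for $n=0,1,2,\dots$ and then for $n=-1,-2,\dots$. The
factors are $t^n(Z/Y_n)$, where
$$Y_n=Z\cap\sum_{i=1}^nt^{-i}Z\quad(n\ge0),\qquad
Y_n=Z\cap\sum_{i\ge1}t^iZ\quad(n<0).$$
Since $Z$ is Noetherian, only finitely many $Y_n$ occur, and the assertion
follows by induction.

Apply this to the cokernels $U_j/X_j$. Let $f=\sum f_aa\in\C A$ be the
product of a non-zero element from each non-zero ideal $I$ that occurs, and
of a non-zero coordinate of $x$ in a $\C A$-basis of $U_1$. Suppose that
$\chi(gfg^{-1})\ne0$ for all $g\in\Lam_0$. Then
${\rm Tor}_1^{\C A}(\C_\chi,\cdot)$ vanishes on every factor of the chains,
hence on the cokernels. So the maps $(X_j)_\chi\to(U_j)_\chi$ are
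injective, and the image of $x$ is non-zero.

It remains to find $\chi$. Choose a prime $\mathfrak p$ of $L$ of degree
one, lying over a large rational prime $\ell$. We may assume that the
$\varphi(a)$ with $f_a\ne0$ are distinct modulo $\mathfrak p$, that there
are fewer than $\ell$ of them, and that the $\ell$-th cyclotomic polynomial
is irreducible over the field generated by the $f_a$. Let $\zeta$ be a
primitive $\ell$-th root of unity and put
$\chi(a)=\zeta^{\varphi(a)\bmod\mathfrak p}$. Then $\chi(gfg^{-1})$ is a
combination of fewer than $\ell$ distinct powers of $\zeta$ with
coefficients $f_a$, so it is non-zero. Let $\Lam_1$ be the stabilizer of
$\chi$ in $\Lam_0$.
\end{proof}

Suppose, in this lemma, that $\Ga$ is a complement to $W$. Put
$\Ga_1=\Ga\cap\Lam_1$ and $\bar W=W/\ker\chi$, and let $p_\chi$ be the
idempotent of $\C[A/\ker\chi]$ belonging to $\chi$. For a $\Ga$-module $M$
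we have $\Ind_\Ga^\Lam M=\C W\otimes M$, and hence
\begin{equation}\label{summand}
(\Ind_\Ga^\Lam M)_\chi=p_\chi(\C\bar W\otimes M)\subset
\Ind_{\Ga_1}^{\Lam_1/\ker\chi}M .
\end{equation}
The Hirsch length of $\bar W$ is less than that of $W$.

\begin{proposition}\label{ess}
Let $\Lam$ be polycyclic, and let $\Ga$ be a complement to a nilpotent
normal subgroup $W$. If $M'$ is essential in the $\Ga$-module $M$, then
$\Ind_\Ga^\Lam M'$ is essential in $\Ind_\Ga^\Lam M$.
\end{proposition}

\begin{proof}
We use induction on the Hirsch length of $W$. If $W$ is finite, then
$\C W\otimes M$ is a direct sum of copies of $M$ over the centralizer of
$W$ in $\Ga$, and Lemma \ref{maschke} applies.

Let $W$ be infinite. Suppose that $x\ne0$ generates a submodule $X$ with
$X\cap\Ind M'=0$. We may assume that $M$ is finitely generated. Apply
Lemma \ref{spec} to $x$ and the injection $X\oplus\Ind M'\to\Ind M$. By
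(\ref{summand}), $X_\chi$ is a non-zero submodule of $\C\bar W\otimes M$
that meets $\C\bar W\otimes M'$ trivially. Since $M'$ is essential over
$\Ga_1$, this contradicts the induction hypothesis.
\end{proof}

\begin{proposition}\label{hull}
Over a polycyclic-by-finite group $\Ga$, an essential extension of an
independent module is independent.
\end{proposition}

\begin{proof}
Let $M'$ be independent and essential in $M$. By Lemmas \ref{maschke} and
\ref{formal}(ii), we may assume that $\Ga$ is polycyclic with a nilpotent
normal subgroup $N$ such that $\Ga/N$ is abelian. By Lemma \ref{local} and
Proposition \ref{ess}, $\Ind_\Ga^{\Ga^\sharp}M'$ is essential in
$\Ind_\Ga^{\Ga^\sharp}M$. Since $\Ga^\sharp$ is normal in $\st\Ga$, and
direct sums of essential extensions are essential, $\Ind_\Ga^{\st\Ga}M'$ is
essential in $\Ind_\Ga^{\st\Ga}M$. The kernel of
$\Ind_\Ga^{\st\Ga}M\to\st M$ meets it trivially, and is therefore zero.
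\end{proof}

\section{Induced modules}

In this section $\Ga$ is polycyclic.

\begin{definition}
A $\Ga$-module is \emph{graded} if it is a direct sum of subspaces that are
indexed by a $\Ga$-set without finite orbits and are permuted accordingly.
A $\Ga$-module is \emph{degenerate} if, over some subgroup of finite index,
it is related to a graded module.
\end{definition}

A graded module is a direct sum of modules induced from subgroups of
infinite index. Twists of graded modules are graded.

We first treat a special situation. Let $W\ne0$ be a finitely generated
additive subgroup of $\C$. Let $\lam\colon\Ga\to\C^\times$ be a character
with infinite image such that $\lam(\ga)W=W$ for all $\ga$, and put
$\Lam=W\rtimes\Ga$. Let $c\colon\Ga\to W$ be a cocycle, that is,
$c(\ga\ga')=c(\ga)+\lam(\ga)c(\ga')$. For a $\Ga$-module $M$, we let $\Lam$
act on the space $M((s))$ of formal Laurent series by
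\begin{equation}\label{action}
(wf)(s)=e^{ws}f(s),\qquad
(\ga f)(s)=e^{c(\ga)s}\,\ga\bigl(f(\lam(\ga)s)\bigr).
\end{equation}
Let $U_c(M)$ be the submodule of finite sums $\sum_we^{ws}m_w$. The
exponentials are linearly independent, so $U_c(M)\cong\C W\otimes M$ as a
space, and $U_0(M)=\Ind_\Ga^\Lam M$. The operator $D=d/ds$ preserves
$U_c(M)$ and satisfies
\begin{equation}\label{euler}
Dw=w(D+w\cdot1),\qquad D\ga=\ga\bigl(\lam(\ga)D+c(\ga)\bigr),
\end{equation}
where $w\cdot1$ denotes multiplication by the complex number $w$.

Fix a value $d$ of Krull dimension. Call a $\Ga$-module \emph{small} if its
finitely generated submodules have dimension less than $d$. Call $Y$
\emph{closed} if $\Hom(S,Y)={\rm Ext}^1(S,Y)=0$ for all small $S$. A
homomorphism into a closed module, defined on a submodule with small
quotient, extends uniquely. Both classes are stable under twists and
extensions. Let $M$ be critical of dimension at least $d$, with injective
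hull $E$. Define $\wt M\subset E$ by letting $\wt M/M$ be the largest small
submodule of $E/M$. Neither $E$ nor $E/\wt M$ has a non-zero small
submodule, so $\wt M$ is closed.

\begin{lemma}\label{series}
Let $M_1$ and $M_2$ be critical, with $d=\Kdim M_1\le\Kdim M_2$.
\begin{enumerate}
\item[(i)] If there is a non-zero homomorphism from $\wt M_1$ to a twist of
$\wt M_2$, then it is bijective and $\Kdim M_2=d$.
\item[(ii)] Let $\theta$ be a non-zero homomorphism from a submodule $X$ of
$U_{c_1}(M_1)$ to $U_{c_2}(M_2)$. Then $\Kdim M_2=d$, and $\theta$ is the
restriction of a $\Lam$-isomorphism $F\colon\wt M_1((s))\to\wt M_2((s))$.
Both $F$ and $F^{-1}$ are Laurent series whose coefficients are linear
maps. In particular $\theta$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A non-zero kernel would meet $M_1$, and the image would then be small,
hence zero. So the map is injective. Its image meets $M_2$, which gives
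$\Kdim M_2=d$ and shows that the cokernel is small. As $\wt M_1$ is closed,
the image is a direct summand. Its complement is small, hence zero.

(ii) Let $\C(W)\subset\C((s))$ be the field generated by the $e^{ws}$, and
put $\mathcal O=\C(W)\cap\C[[s]]$. This is a $\Ga$-invariant discrete
valuation ring. For $0\ne w\in W$ the element $u=e^{ws}-1$ is a
uniformizer, and $\mathcal O/u^n=\C[s]/s^n$. Extend $\theta$ linearly over
$\C(W)$, and put
$$X_{\mathcal O}=\C(W)X\cap(\mathcal O\otimes M_1).$$
This is a finitely generated module over the skew group ring of $\Ga$ over
$\mathcal O$. So $\theta X_{\mathcal O}\subset u^{-r}\mathcal O\otimes M_2$
for some $r$.

By construction $X_{\mathcal O}/u^nX_{\mathcal O}$ embeds in
$\wt M_1[s]/s^n$. For $n=1$ the image is a non-zero submodule $M_0$ of
$M_1$. In general the quotient is filtered by quotients of twists of
$\wt M_1/M_0$, so it is small. The module
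$s^{-r}\wt M_2[[s]]/s^{n-r}\wt M_2[[s]]$ is filtered by twists of
$\wt M_2$, so it is closed. Hence the map induced by $\theta$ extends
uniquely to a $\Ga$-homomorphism
$$\wt M_1[s]/s^n\longrightarrow s^{-r}\wt M_2[[s]]/s^{n-r}\wt M_2[[s]].$$
By uniqueness these extensions commute with $s$ and are compatible as $n$
varies. Their limit is an equivariant Laurent series $F$ that extends
$\theta$. The lowest non-zero coefficient of $F$ is a homomorphism from
$\wt M_1$ to a twist of $\wt M_2$. By (i) it is invertible, and so is $F$.
\end{proof}

Let $M$ be critical of dimension $d$. For $n\in\Z$, let $R_n$ be the space
of linear maps $p\colon\wt M\to\wt M$ with $p\ga=\lam(\ga)^n\ga p$ for all
$\ga\in\Ga$. By Lemma \ref{series}(i), every non-zero element of $R_n$ is
invertible. So the graded ring $R=\bigoplus_nR_n$ is either the division
ring $R_0$ or a skew Laurent polynomial ring over $R_0$. In both cases $R$
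is an Ore domain.

\begin{lemma}\label{tf}
If $M$ is not degenerate, then $\wt M$ is torsion-free over $R$.
\end{lemma}

\begin{proof}
Suppose that $0\ne p\in R$ has a non-zero kernel. After multiplying by a
homogeneous unit, we have $p=\sum_{n=0}^rp_n$ with $p_n\in R_n$, $r\ge1$
and $p_r\ne0$. For $z\in\C^\times$ let $Y_z$ be the kernel of
$\sum z^np_n$. Then $Y_1\ne0$ and $\ga Y_z=Y_{z/\lam(\ga)}$. So the
external direct sum $Y=\bigoplus_zY_z$ is a non-zero graded module.

Send $m\in Y_z$ to $(m,zm,\dots,z^{r-1}m)\in\wt M^r$. This is an
eigenvector, with eigenvalue $z$, of the operator
$$(m_0,\dots,m_{r-1})\mapsto
\Bigl(m_1,\dots,m_{r-1},-p_r^{-1}\sum_{n<r}p_nm_n\Bigr).$$
We thus obtain an embedding of $Y$ in
$\bigoplus_{i=0}^{r-1}\wt M^{\lam^{-i}}$. By Lemma \ref{supp}(i), $\wt M$
is related to a twist of $Y$. Hence so is $M$, which is a contradiction.
\end{proof}

\begin{lemma}\label{berg}
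Let $\Delta$ be a division algebra over $\C$, and identify the group ring
$\Delta W$ with the ring of exponential sums in $\Delta((s))$. Let
$z\in\C^\times$ have infinite order and satisfy $zW=W$. Let $\Phi$ be the
automorphism of $\Delta((s))$ that acts on coefficients by a $\C$-algebra
automorphism of $\Delta$ and sends $s$ to $zs$. Suppose that
$\varepsilon\in\Delta((s))$ satisfies $z\Phi(\varepsilon)=\varepsilon$, and
that $\varepsilon a=b$ with $a,b\in\Delta W$, $a\ne0$. Then
$\varepsilon\in\Delta$.
\end{lemma}

\begin{proof}
The ring $\Delta W$ is a Noetherian domain, so the fractions $ba^{-1}$ form
a $\Phi$-invariant division subring of $\Delta((s))$. For each total order
on the group $W$, the lowest monomial of a non-zero element of $\Delta W$
is multiplicative. Hence every non-zero fraction $f$ has a well-defined
lowest monomial $\delta e^{ws}$. As the order varies, only finitely many
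monomials occur for a given $f$.

Put $\Psi=z\Phi$. If a power of $\Psi$ fixes $f$, then it permutes these
finitely many monomials. So each of them is fixed by some power of $\Psi$.
This forces $z^jw=w$ for some $j\ge1$, that is, $w=0$.

Assume $\varepsilon\ne0$ and fix one order. By the above, the lowest
monomial of $\varepsilon$ is an element $\delta\in\Delta$ fixed by a power
of $\Psi$. That power also fixes $\varepsilon-\delta$. If
$\varepsilon-\delta$ were non-zero, its lowest exponent would be positive,
which we have just excluded.
\end{proof}

\begin{proposition}\label{basic}
Suppose that the action $\ga\cdot x=\lam(\ga)x+c(\ga)$ of $\Ga$ on $\C$ has
no finite orbit. If $U_0(M)$ is related to $U_c(M')$ for some $\Ga$-module
$M'$, then $M$ is degenerate.
\end{proposition}

\begin{proof}
We may assume that $M$ and $M'$ are finitely generated. The module
$U_c(M')$ is induced from the complement $\{(-c(\ga),\ga)\}$ to $W$. So, by
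Proposition \ref{ess} and Lemma \ref{supp}(i), we may assume that $M$ and
$M'$ are critical. Suppose that $M$ is not degenerate. Let
$\theta\colon X\to X'$ be an isomorphism between non-zero submodules of
$U_0(M)$ and $U_c(M')$. Lemma \ref{series}, applied to $\theta$ or to its
inverse, shows that $M$ and $M'$ have the same dimension and that $\theta$
extends to an invertible series $F$.

Put $\nabla=F^{-1}DF$. Then $\nabla=D+\sum_n\delta_ns^n$, where the
$\delta_n$ are linear maps of $\wt M$. By (\ref{euler}) we have
$\nabla\ga=\ga(\lam(\ga)\nabla+c(\ga))$ and $D\ga=\lam(\ga)\ga D$ on
$\wt M((s))$. Comparing coefficients gives
\begin{equation}\label{weights}
\delta_0\ga=\ga\bigl(\lam(\ga)\delta_0+c(\ga)\bigr),\qquad
\delta_n\in R_{n+1}\quad(n\ne0).
\end{equation}
We claim that $\varepsilon=\sum_{n\ne0}\delta_ns^n$ is zero.

First, there is a non-zero $\xi'\in X'$ with $D\xi'\in X'$. Otherwise
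$X'\oplus DX'$ would be a submodule of $U_c(M')$, by (\ref{euler}). The map
$x+Dy\mapsto y$ would be a homomorphism from it to $U_c(M'^{\,\lam^{-1}})$
that is neither zero nor injective, contrary to Lemma \ref{series}(ii). Put
$\xi=\theta^{-1}\xi'$. Then $\nabla\xi\in X$, and therefore
$$\eta=\varepsilon\xi=\nabla\xi-D\xi-\delta_0\xi\in U_0(\wt M).$$

Let $\Delta$ be the division ring of fractions of $R$. By Lemma \ref{tf},
$\wt M$ embeds in the vector space $\Delta\otimes_R\wt M$. Choose a
$\Delta$-linear functional that is non-zero on some coefficient of $\xi$,
and apply it to $\varepsilon\xi=\eta$. We obtain $\varepsilon a=b$ with
$a,b\in\Delta W$ and $a\ne0$. Choose $z\in\lam(\Ga)$ of infinite order. The
automorphism of $R$ that multiplies $R_n$ by $z^{-n}$ extends to $\Delta$.
For the resulting $\Phi$, (\ref{weights}) gives
$z\Phi(\varepsilon)=\varepsilon$. By Lemma \ref{berg}, $\varepsilon$ is
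constant. It has no constant term, so the claim follows.

Thus $\nabla=D+\delta_0$. The exponential sum $\xi'$ is killed by $P(D)$
for some non-zero polynomial $P$. Writing $\xi=\sum e^{ws}m_w$, we get
$$0=P(\nabla)\xi=\sum_we^{ws}P(w+\delta_0)m_w .$$
So $\delta_0$ has an eigenvector in $\wt M$. By (\ref{weights}), $\ga$ maps
the eigenspace for $x$ onto the eigenspace for $\ga\cdot x$. The sum of the
eigenspaces is therefore a non-zero graded submodule of $\wt M$. It meets
$M$, which is a contradiction.
\end{proof}

We now remove the restriction on $W$.

\begin{proposition}\label{descent}
Let $\Lam$ be polycyclic, and let $\Ga$ and $\Ga'$ be complements to a
nilpotent normal subgroup $W$. Let $\Lam$ act on $\C$ by affine maps, with
infinitely many different linear parts and with $W$ acting by translations.
Suppose that $\Ga'$ has a fixed point and that $\Ga$ has no finite orbit.
If $\Ind_\Ga^\Lam M$ is related to $\Ind_{\Ga'}^\Lam M'$, then $M$ is
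degenerate.
\end{proposition}

\begin{proof}
We use induction on the Hirsch length of $W$. We may assume that $M$, $M'$
and the common submodule $X$ are finitely generated. Let $W_0$ be the
kernel of the action of $W$ on $\C$.

\noindent{\bf Case (i):} $W_0$ is infinite. Apply Lemma \ref{spec} to the
two embeddings of $X$ and a non-zero element of $X$. By (\ref{summand}),
the non-zero module $X_\chi$ embeds in the modules induced to
$\Lam_1/\ker\chi$ from $M$ and from $M'$. The group $\Lam_1/\ker\chi$ still
acts on $\C$, and all the hypotheses hold for it, with $\bar W$,
$\Ga\cap\Lam_1$ and $\Ga'\cap\Lam_1$. So the induction hypothesis applies.

\noindent{\bf Case (ii):} $W_0$ is finite. Choose a torsion-free subgroup
$W_1$ of finite index in $W$ that is normal in $\Lam$. Let $\Lam_1/W_1$ be
a normal subgroup of finite index in $\Lam/W_1$ contained in the images of
both $\Ga$ and $\Ga'$. Then $\Ga\cap\Lam_1$ and $\Ga'\cap\Lam_1$ are
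complements to $W_1$ in $\Lam_1$. The module $\Ind_\Ga^\Lam M$ is a direct
sum of translates of $\Ind_{\Ga\cap\Lam_1}^{\Lam_1}M$, and likewise for
$\Ga'$. Apply Lemma \ref{supp}(ii) to the first decomposition and Lemma
\ref{supp}(i) to the second. After replacing $\Ga'$ and $M'$ by conjugates,
we may thus replace $\Lam$ and $W$ by $\Lam_1$ and $W_1$.

Now $W$ is a group of translations of $\C$. It is non-trivial, since $\Ga$
has no fixed point. Take the fixed point of $\Ga'$ as origin and write
$\ga\cdot x=\lam(\ga)x+c(\ga)$ for $\ga\in\Ga$. As $\Lam=W\Ga'$, the
cocycle $c$ has values in $W$. If we identify $\Ga'$ with $\Ga$ through
$\Lam/W$, the two induced modules become $U_0(M)$ and $U_c(M')$.
Proposition \ref{basic} completes the proof.
\end{proof}

\section{Mixing of all orders}

\begin{proposition}\label{inj}
Let $\Ga$ be polycyclic-by-finite, and let $E$ be an injective $\Ga$-module
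in which non-zero elements have finite stabilizers. Then $E$ is
independent.
\end{proposition}

\begin{proof}
We use induction on the Hirsch length, the case of finite $\Ga$ being
trivial. By the induction hypothesis, $E$ is independent over every
subgroup of infinite index. Suppose that $E$ is not independent. By Lemma
\ref{formal}(i) and Proposition \ref{hull}, $E$ has a critical submodule
$M$ none of whose non-zero submodules is independent. By Lemma
\ref{formal}(ii) we may replace $\Ga$ by subgroups of finite index, and we
assume from the start that $\Ga$ is polycyclic.

We first show that $M$ is not degenerate. Otherwise, for some $\Ga_0$ of
finite index, a non-zero $\Ga_0$-submodule $X$ of $M$ embeds in a module
$\Ind_H^{\Ga_0}Y$ with $H$ of infinite index. The inclusion $X\to E$
extends to $\Ind_H^{\Ga_0}Y$, and this extension factors through
$\Ind_H^{\Ga_0}E$. So $X$ embeds in $\Ind_H^{\Ga_0}E$, and $X$ is
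independent by Lemma \ref{formal}(iii).

Let $\Ga_1\subset\Ga_0$ be normal of finite index in $\Ga$. Let $S$ be a
maximal independent $\Ga_1$-submodule of $M$; then $S\ne0$. By maximality,
$S$ meets every non-zero independent $\Ga_1$-submodule of $M$. Hence
$S\cap gS$ is essential in $gS$ for every $g\in\Ga$, and by symmetry it is
essential in $S$. The finite intersection $\bigcap_ggS$ is thus a non-zero
independent $\Ga$-submodule of $M$. This is a contradiction, so $M$ is not
degenerate.

From now on we use only that $M$ is neither independent nor degenerate.
Passing to finite index, we assume that $\Ga$ is torsion-free with
nilpotent commutator subgroup, and that $\Ga$ is either nilpotent or not
virtually nilpotent. If $\Ga$ is abelian, then by the Schmidt--Ward theorem
every finitely generated $\Z\Ga$-submodule of $M$ is independent, a
contradiction. So $\Ga$ is not abelian.

If $\Ga$ is nilpotent, let $N$ be the product of its centre and its
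commutator subgroup. Otherwise let $N$ be the Fitting subgroup. In both
cases $N$ is nilpotent and $\Ga/N$ is infinite abelian. Since $M$ is
independent over $N$ and $\Ga^\sharp/\Ga=\st N/N$, the module
$I=\Ind_\Ga^{\Ga^\sharp}M$ embeds in $\st M$. Its translates $hI$,
$h\in\st\Ga/\Ga^\sharp$, are $\Ga^\sharp$-submodules of $\st M$, and their
sum is not direct.

Take a smallest family of translates whose sum is not direct. We may assume
that it contains $I$ and some $hI$ with $h\notin\Ga^\sharp$. By minimality,
the module of linear relations among the members of the family projects
injectively to each member. Hence $I$ and $hI$ have a common non-zero
$\Ga^\sharp$-submodule $X$, up to isomorphism.

\noindent{\bf Case (i):} $\Ga$ is nilpotent. Then $\Ga$ is subnormal in the
nilpotent group $\Ga^\sharp$. Going down a subnormal series with Lemma
\ref{supp}(ii), we find a non-zero $\Ga$-submodule of $X$ that embeds in
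$M$. So $M$ is related over $\Ga$ to
$hI=\bigoplus_{g\in h\Ga^\sharp/\Ga}gM$.

Suppose that some coset $g\Ga$ in this sum is fixed by a subgroup $\Ga_0$
of finite index. Then $g^{-1}\ga g\in\Ga$ for the finitely many generators
$\ga$ of $\Ga_0$. So, for all $m,n$ in some set of the ultrafilter,
$g_ng_m^{-1}$ centralizes $\Ga_0$. Roots are unique in $\Ga$, so
$g_ng_m^{-1}$ is central. Fixing $m$, we get $g\in\Ga^\sharp$, which is
false. Thus $hI$ is graded and $M$ is degenerate, a contradiction.

\noindent{\bf Case (ii):} $\Ga$ is not virtually nilpotent. The abelian
group $\Ga/N$ acts on $(N/[N,N])\otimes\C$. The characters that occur as
composition factors take values in a number field $L$. Let $N_1\supset N$
be their common kernel. The group $N_1$ acts unipotently on all the lower
central factors of $N$ tensored with $\Q$, and $N_1/N$ is abelian. So $N_1$
is virtually nilpotent. Its Fitting subgroup lies in $N$, and therefore
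$N_1/N$ is finite. Hence $h\notin\Ga\cdot\st N_1$, and so one of these
characters $\lam$ satisfies $\lam(h)\in\st L\setminus L$. In particular
$\lam(\Ga)$ is infinite.

There is a non-zero homomorphism $f\colon N\to L$ with
$f(gng^{-1})=\lam(g)f(n)$. Choose $t\in\Ga$ with $\lam(t)\ne1$ and put
$$c(g)=f(tgt^{-1}g^{-1})/(\lam(t)-1).$$
Then $c(gg')=c(g)+\lam(g)c(g')$, and $c=f$ on $N$. Extend $c$ and $\lam$ to
$\st\Ga$, and note that $\lam(\Ga^\sharp)\subset L$. Choose an $L$-linear
map $\pi\colon\st L\to L$ with $\pi(1)=1$ and $\pi(\lam(h))=0$. Then
$$g\cdot x=\lam(g)x+\pi(c(g))$$
defines an affine action of $\Ga^\sharp$ on $\C$. The group $\Ga$ has no
finite orbit, because $N$ contains a non-trivial translation. Let
$\Ga'=h\Ga h^{-1}\subset\Ga^\sharp$. For $g=h\ga h^{-1}$ with $\ga\in\Ga$,
the equation $gh=h\ga$ gives
$$c(g)+\lam(g)c(h)=c(h)+\lam(h)c(\ga).$$
Applying $\pi$, we see that $\Ga'$ fixes the point $\pi(c(h))$.

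Now $hI=\Ind_{\Ga'}^{\Ga^\sharp}hM$. Take $0\ne x\in X$. Choose a finitely
generated $\Lam\subset\Ga^\sharp$, containing $\Ga$ and $\Ga'$, such that
the two images of $x$ lie in $\Ind_\Ga^\Lam M$ and $\Ind_{\Ga'}^\Lam hM$.
These two modules are then related. By Lemma \ref{local}, $\Lam$ is
polycyclic, and $\Ga$ and $\Ga'$ are complements to a nilpotent normal
subgroup $W\subset\st N$, which acts by translations. By Proposition
\ref{descent}, $M$ is degenerate. This is the final contradiction.
\end{proof}

We can now prove the local to global correspondence for multiple mixing.

\begin{theorem}\label{main}
Let a polycyclic-by-finite group $\Ga$ act by automorphisms on a compact
connected abelian group $K$. Then the following are equivalent:
\begin{enumerate}
\item[(1)] the action is mixing of all orders;
\item[(2)] for each $\ap\in\Ga$ of infinite order, no non-zero element of
the injective hull of the $\Z\Ga$-module $\hat K$ has a finite orbit under
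$\ap$;
\item[(3)] for each $\ap\in\Ga$ of infinite order, every continuous
equivariant homomorphism from $K$ into an algebraic factor of
$\T^{\Ga/\langle\ap\rangle}$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
By duality, (3) says that there is no non-zero homomorphism into $\hat K$
from a submodule of $\Z[\Ga/\langle\ap\rangle]$.

Assume (1). As a $\Z\Ga$-module, $\hat K\otimes\C$ is a direct sum of
copies of $\hat K\otimes\Q$, whose finitely generated submodules embed in
$\hat K$. So $\hat K\otimes\C$ is independent. By Proposition \ref{hull}
its injective hull over $\C\Ga$ is independent, and hence has no non-zero
vector fixed by $\ap$. A non-zero homomorphism as above would, after
tensoring with $\C$, extend to $\C[\Ga/\langle\ap\rangle]$ and produce such
a vector. Thus (1) implies (3).

Let $E$ be the hull in (2). A non-zero element of $E$ fixed by $\ap^j$
defines a non-zero homomorphism
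$\varphi\colon\Z[\Ga/\langle\ap^j\rangle]\to E$. Since $\hat K$ is
essential, $\varphi$ is non-zero on $\varphi^{-1}(\hat K)$. Thus (3)
implies (2).

Assume (2). Every infinite subgroup of $\Ga$ has an element of infinite
order, so non-zero elements of $E$ have finite stabilizers. The same then
holds in $\Hom_\Z(\C,E)=\Hom_{\Z\Ga}(\C\Ga,E)$, which is an injective
$\C\Ga$-module. By Proposition \ref{inj} this module is independent. The
group $E$ is torsion-free and divisible, so any non-zero $\Q$-linear map
$\C\to\Q$ gives an embedding of $E$ in $\Hom_\Z(\C,E)$. Hence $\hat K$ is
independent, and (1) holds.
\end{proof}

For a mixing action, only the elements outside the Fitting subgroup need to
be tested.

\begin{corollary}\label{fit}
In Theorem \ref{main}, suppose that the action is mixing and that $N$ is a
nilpotent normal subgroup of $\Ga$. Then the condition in (2) holds for all
$\ap\in N$ of infinite order. In particular (1)--(3) hold if $N$ has finite
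index.
\end{corollary}

\begin{proof}
For $G\le\Ga$, let $E_G$ be the injective hull of $\hat K$ over $\Z G$.
Suppose that $H$ is normal in $G$ and that non-zero elements of $E_H$ have
finite stabilizers. Let $v\in E_G$ be fixed by an element $\ap\in H$ of
infinite order. The identity of $\hat K$ extends to an $H$-homomorphism
$E_G\to E_H$. It kills $gv$ for every $g\in G$, since $gv$ is fixed by
$g\ap g^{-1}\in H$. So $\Z Gv\cap\hat K=0$, and $v=0$.

It therefore suffices to show that non-zero elements of $E_N$ have finite
stabilizers, for every nilpotent subgroup $N$. We use induction on the
Hirsch length. Let $\ap\in N$ have infinite order. If its normal closure in
$N$ has infinite index, the previous paragraph applies. Otherwise
$\langle\ap\rangle$ has finite index in $N$. The elements of $E_N$ with
finite orbit then form a submodule that meets $\hat K$ trivially, so this
submodule is zero.
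\end{proof}

The following example shows that the hull in Theorem \ref{main} cannot be
replaced by $\hat K$, and that no fixed number of sets is enough.

\begin{example}\label{ex}
Let $A\ne1$ be a finitely generated free abelian group, and let $\ap$ be an
automorphism of $A$ with no root of unity as an eigenvalue. Put
$H=A\rtimes\langle\ap\rangle$. This group acts on
$A=H/\langle\ap\rangle$ by affine maps, and an element of $H$ is determined
by its values at any two distinct points. Let $J$ be the augmentation ideal
of $\Z A$. For $n\ge1$ let $K_n$ be the dual of the $\Z H$-module $J^n$. It
is a connected algebraic factor of $\T^A$, and $K_1$ is $\T^A$ modulo the
constants. We show that the action on $K_n$ is mixing on $n+1$ sets but not
on $2n+2$ sets.

Let $0\ne m=\sum m_aa\in J^n$. Choose a homomorphism
$\varphi\colon A\to\Z$ that is injective on the support of $m$. Then
$\sum m_a\varphi(a)^j=0$ for $0\le j<n$. By Vandermonde's determinant, the
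support has at least $n+1$ points. Now let $m_1,\dots,m_{n+1}\in J^n$ with
$m_1\ne0$. If $g_1^{-1}g_i$ lies outside a suitable finite set, then the
supports of $g_1m_1$ and $g_im_i$ share at most one point. So the other $n$
terms cannot cancel $g_1m_1$, and $\sum g_im_i\ne0$. This proves mixing on
$n+1$ sets.

Next take $1\ne x\in A$. Put $x_j=\ap^j(x)$ and
$m=(x-1)^n=\sum_{i=0}^nb_ix^i$. Since $m$ and $\ap^jm=(x_j-1)^n$ commute in
$\Z A$, we have
$$\sum_{i=0}^n(x^i\ap^j)(b_im)-\sum_{i=0}^nx_j^i\,(b_im)=0 .$$
As $j\to\infty$, the quotient $g^{-1}g'$ of any two of the $2n+2$ elements
$x^i\ap^j$, $x_j^i$ tends to infinity. Indeed it is a non-zero power of
$x_j$ or of $x_{-j}$, or else its image in $\langle\ap\rangle$ is
$\ap^{\pm j}$. So the action is not mixing on $2n+2$ sets.

The same conclusions hold for any countable group $\Ga$ containing $H$,
acting on the dual of $\Ind_H^\Ga J^n$. The relation above persists. In the
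other direction, a non-trivial relation with $r$ terms in the induced
module, sorted by cosets of $\st H$ as in Lemma \ref{formal}(iii), yields
one with at most $r$ terms in $J^n$.
\end{example}

\begin{corollary}
Let $\Ga$ be a polycyclic metabelian group that is not virtually nilpotent.
Then for every $r$, $\Ga$ has an action by automorphisms of a compact
connected abelian group that is mixing on $r$ sets but not mixing of all
orders.
\end{corollary}

\begin{proof}
Some $\ap\in\Ga$ has an eigenvalue on $[\Ga,\Ga]\otimes\Q$ that is not a
root of unity. Otherwise a subgroup of finite index would act unipotently,
and $\Ga$ would be virtually nilpotent. Let $p$ be the minimal polynomial
of this eigenvalue. Let $A$ be the kernel of $p(\ap)$ on a torsion-free
characteristic subgroup of finite index in $[\Ga,\Ga]$. Example \ref{ex}
applies to the subgroup generated by $A$ and $\ap$.
\end{proof}

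\end{document}
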